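# Coarse motives and solid spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the part of the Bunke–Engel category of coarse motivic spectra which is generated by the spaces of weakly finite asymptotic dimension. A functor on discrete bornological coarse spaces extends to a coarse homology theory if and only if it preserves finite coproducts and inverts $1-\text{shift}$. The motives of discrete spaces are compact, and we calculate all mapping spectra between them. The proper metric spaces of weakly finite asymptotic dimension generate a copy of the category of light solid spectra of Clausen and Scholze.

As applications we characterize the assembly map of an additive coarse homology theory by a universal property, and we prove a Whitehead theorem for coarse ordinary homology.

## 1 Introduction

Coarse homology theories first appeared in J. Roe's index theory on open manifolds [Roe]. They are the targets of the coarse assembly maps. Their calculation on spaces of finite asymptotic dimension, begun by Yu [Yu] and Wright [Wr], is one of the main routes to the Novikov conjecture.

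Bunke and Engel [BE] gave axioms for coarse homology theories on the category $\mathbf{BC}$ of bornological coarse spaces, and they constructed a universal theory
$$\mathrm{Yo}^s\colon \mathbf{BC}\to \mathbf{Sp}\mathcal X .$$
We call a space *cellular* if its motive lies in the localizing subcategory $\mathbf{Sp}\mathcal X\langle\mathcal A_{\rm disc}\rangle$ generated by the discrete spaces. The main theorem of [BE] says that spaces of weakly finite asymptotic dimension are cellular. So a given transformation of coarse homology theories is an equivalence on these spaces once it is an equivalence on discrete spaces.

This leaves the classification itself open. Which data on discrete spaces come from a coarse homology theory? When are two theories related by a transformation? What is the category $\mathbf{Sp}\mathcal X\langle\mathcal A_{\rm disc}\rangle$? The difficulty is that $\mathbf{Sp}\mathcal X$ is defined by generators and relations, and the relations involve infinite colimits, see [BEKW, Sec. 4]. As far as we know, not even the endomorphisms of the motive of a point have been calculated.

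The present paper answers these questions. Our starting point is that the vanishing on flasque spaces is a form of the condition by which Clausen and Scholze define solid abelian groups [CS], [RC].

Let $\mathbf{Born}$ be the full subcategory of discrete spaces in $\mathbf{BC}$, and let $\mathbf C$ be a cocomplete stable ∞-category. We call $F\colon\mathbf{Born}\to\mathbf C$ *solid* if it preserves finite coproducts and $1-\text{shift}$ is invertible on $F(\mathbb N\otimes D)$ for every $D$.

**Theorem 1.1** (Theorem 3.4 and Corollary 3.7).
1. *A functor $\mathbf{Born}\to\mathbf C$ is the restriction of a coarse homology theory if and only if it is solid.*
2. *Restriction from coarse homology theories to solid functors has a fully faithful left adjoint $F\mapsto F^\sharp$.*
3. *The counit $(E_{|\mathbf{Born}})^\sharp(X)\to E(X)$ is an equivalence for all coarse homology theories $E$, with arbitrary target, if and only if $X$ is cellular.*

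Next we calculate the morphisms. Let $\mathbb S$ be the sphere spectrum, and let $D,Y$ be discrete spaces with arbitrary bornologies. Definition 4.1 introduces an explicit group $\mathrm{Cor}(D,Y)$ of integer matrices.

**Theorem 1.2** (Corollary 3.7 and Theorem 4.2). *The object $\mathrm{Yo}^s(D)$ is compact in $\mathbf{Sp}\mathcal X$, and*
$$\pi_*\,\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(Y))\cong \pi_*(\mathbb S)\otimes \mathrm{Cor}(D,Y).$$
*In particular, the endomorphism spectrum of $\mathrm{Yo}^s(*)$ is $\mathbb S$.*

For the spaces of geometric interest this calculation identifies the whole category.

**Theorem 1.3** (Theorem 5.2, Corollary 5.3 and Example 5.6). *The localizing subcategory of $\mathbf{Sp}\mathcal X$ generated by the proper metric spaces of weakly finite asymptotic dimension is equivalent to the category of light solid spectra.*

For a cellular space of bounded geometry, the motive corresponds to the tower of compactly supported cohomotopy spectra of its Rips complexes. This yields a formula for the mapping spectra (Corollary 5.5).

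We state two applications. For the first, let $\mathbf C$ also be complete. For $A$ in $\mathbf C$ we construct a coarse homology theory $H_A$. On spaces of bounded geometry it is the coarsification of locally finite homology with coefficients in $A$.

**Theorem 1.4** (Theorem 6.1). *If $E$ is countably additive, then evaluation at the point is an equivalence $\mathrm{Map}(H_A,E)\simeq\mathrm{Map}(A,E(*))$. The resulting transformation $H_{E(*)}\to E$ is an equivalence on all cellular proper metric spaces.*

Let $f\colon X\to Y$ be a morphism between proper metric spaces.

**Theorem 1.5** (Theorem 6.2). *Assume:*
1. *$X$ and $Y$ are cellular.*
2. *$f$ induces an isomorphism in coarse ordinary homology.*

*Then $E(f)$ is an equivalence for every coarse homology theory $E$.*

We now describe the relation to earlier work. Uniqueness theorems for additive theories go back to Milnor [Mil] and Weiss–Williams [WW], and Mitchener [Mit] proved a comparison theorem for finite coarse CW-complexes. The closest predecessor of Theorem 1.4 is [BE′, Thm. 1.3 and Prop. 1.7]. That paper constructs an assembly map for strong theories, shows that it is an equivalence in weakly finite asymptotic dimension, and identifies its domain for additive theories and bounded geometry. The main new assertion of Theorem 1.4 is the universal property. Lange [La] proves an unstable Whitehead theorem for Euclidean cones, using coarse homotopy groups.

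The notion of solidity is due to Clausen and Scholze. Our Lemma 4.5 is modelled on their observation that integer sequences modulo bounded ones form a real vector space, see [RC, Sec. 3]. Their calculation takes place among sheaves on profinite sets. Here only finite decompositions are available, and our proofs do not use condensed mathematics.

We do not determine the morphisms out of non-cellular spaces. Such spaces exist (Example 6.6).

Sections 2 and 3 contain the classification, and Section 4 calculates the mapping spectra. Section 5 makes the comparison with solid spectra. Section 6 gives the applications.

## 2 Flasqueness and solidity

In this section we fix notation and show that coarse homology theories restrict to solid functors.

### 2.1 Recollections

An object of $\mathbf{BC}$ is a set with a coarse structure and a compatible bornology. Morphisms are controlled and proper maps. As in [BE], a choice of universes makes $\mathbf{BC}$ small, and cocompleteness refers to small colimits. We write $\mathrm{Map}$ for mapping spaces and $\mathrm{map}$ for mapping spectra.

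The space $X\otimes Y$ has the product coarse structure, and its bornology is generated by products of bounded sets. For an entourage $U$ of $X$, the space $X_U$ has the bornology of $X$ and the coarse structure generated by $U$. An equivalence in $\mathbf{BC}$ is a morphism which is invertible up to closeness.

A space $X$ is flasque if it has an endomorphism $f$ with the following properties:

- $f$ is close to the identity.
- $\bigcup_k(f^k\times f^k)(U)$ is an entourage for every entourage $U$.
- Every bounded set is disjoint from some $f^k(X)$.

A big family $\mathcal Y=(Y_i)$ is a filtered family of subsets such that every controlled thickening of a member lies in a member. A pair $(Z,\mathcal Y)$ is complementary if $Z\cup Y_i=X$ for some $i$. We set $E(\mathcal Y):=\operatorname{colim}_iE(Y_i)$ and $E(X,\mathcal Y):=\mathrm{Cofib}(E(\mathcal Y)\to E(X))$.

A functor $E\colon\mathbf{BC}\to\mathbf C$ is a *coarse homology theory* if it satisfies the following conditions:

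- It inverts equivalences.
- It vanishes on flasque spaces.
- (excision) $E(Z,Z\cap\mathcal Y)\simeq E(X,\mathcal Y)$ for complementary pairs.
- ($u$-continuity) $\operatorname{colim}_UE(X_U)\simeq E(X)$.

A space is discrete if all entourages lie in the diagonal. We regard a plain set, and in particular $\mathbb N$, as a discrete space whose bounded subsets are the finite ones.

We use the following results from [BE, Sec. 4].

- **(P1)** Precomposition with $\mathrm{Yo}^s$ identifies colimit-preserving functors $\mathbf{Sp}\mathcal X\to\mathbf C$ with coarse homology theories. We use the same symbol for both.
- **(P2)** A coarse homology theory sends a coarsely excisive decomposition to a push-out square. This applies to decompositions of $[0,\infty)$ into two closed subsets.
- **(P3)** Let $I$ be a set and $\ell\colon I\to[0,\infty)$ be a function. A coarse homology theory inverts the projection to $I$ from the subspace $\{(t,i):0\le t\le \ell(i)\}$ of $\mathbb R\otimes I$.

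A space $X$ has weakly finite asymptotic dimension if $X_U$ has finite asymptotic dimension for a cofinal set of entourages $U$. For path metric spaces and finitely generated groups this is the usual finiteness of asymptotic dimension.

**Theorem 2.1** ([BE, Thm. 1.1]). *A space of weakly finite asymptotic dimension is cellular.*

### 2.2 Solid functors

For $X$ in $\mathbf{BC}$ we consider the morphisms
$$s\colon \mathbb N\otimes X\to\mathbb N\otimes X,\quad (k,x)\mapsto(k+1,x),\qquad\qquad e\colon X\to\mathbb N\otimes X,\quad x\mapsto(0,x).$$

Let $F\colon\mathbf{Born}\to\mathbf C$ be a functor.

**Definition 2.2.** $F$ is *solid* if it preserves finite coproducts and $1-F(s)$ is a self-equivalence of $F(\mathbb N\otimes D)$ for every $D$ in $\mathbf{Born}$.

Let $E$ be a coarse homology theory.

**Proposition 2.3.** *The restriction of $E$ to $\mathbf{Born}$ is solid.*

*Proof.* The empty space is flasque, so $E$ preserves finite coproducts by excision.

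Fix $D$. The functor $-\otimes D$ preserves closeness, flasque spaces and complementary pairs. The entourages $U\times\mathrm{diag}_D$ of $X\otimes D$ are cofinal, and $(X\otimes D)_{U\times \mathrm{diag}_D}=X_U\otimes D$. Hence $G:=E(-\otimes D)$ is a coarse homology theory. We must show that $1-G(s)$ is invertible on $G(\mathbb N)$.

Put $I_k:=[k^2,(k+1)^2]$ for $k$ in $\mathbb N$, and consider the following subspaces of $[0,\infty)$:
$$X_0:=\bigcup_{k\text{ even}}I_k,\qquad X_1:=\bigcup_{k\text{ odd}}I_k,\qquad W:=X_0\cap X_1=\{(k+1)^2:k\in\mathbb N\}.$$
The ray is flasque. By (P2), the push-out $\Pi$ of $G(X_0)\leftarrow G(W)\to G(X_1)$ therefore vanishes.

For $X$ in $\{X_0,X_1,W\}$ and $r\ge1$ write $X^r:=X_U$ with $U=\{(x,x'):|x-x'|<r\}$. The coarse components of $X^1$ are the connected components of $X$. Let $\Pi^1$ be the push-out of $G(X_0^1)\leftarrow G(W^1)\to G(X_1^1)$.

By (P3), collapsing $I_k$ to $k$ gives $G(X_0^1)\oplus G(X_1^1)\simeq G(\mathbb N)$. We identify $\mathbb N$ with $W^1$ by $k\mapsto (k+1)^2$. This point lies in $I_k$ and in $I_{k+1}$. So $\Pi^1$ is the cofibre of the endomorphism of $G(\mathbb N)$ which is $1-G(s)$ on the summand of even numbers and $G(s)-1$ on the summand of odd numbers. Thus $\Pi^1\simeq\mathrm{Cofib}(1-G(s))$.

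It remains to show that $\Pi^1\to\Pi$ is an equivalence. We use the big families $\mathcal B:=(X\cap[0,m])_{m\geq1}$ and the natural cofibre sequences $G(\mathcal B)\to G(X)\to G(X,\mathcal B)$, together with their analogues for $X^r$.

We first consider the relative terms. The gaps between the components of $X$ tend to infinity. So $X^1$ and $X^r$ induce the same structure on $X\cap[m,\infty)$ for large $m$. By excision, $G(X^1,\mathcal B)\to G(X^r,\mathcal B)$ is an equivalence. On a fixed member of $\mathcal B$, the structures induced from $X^r$ and from $X$ agree for large $r$. Hence $u$-continuity gives $G(X^1,\mathcal B)\simeq G(X,\mathcal B)$.

We now consider the bounded terms. With the structure induced from $X$, the set $X\cap[0,m]$ is equivalent to a point. The corresponding push-out is $G(*)$. With the structure induced from $X^1$, it is naturally equivalent to its finite set of components. The corresponding push-out is $G(*)\otimes \Lambda_+$, where $\Lambda$ is the homotopy push-out of the three finite sets. This is a graph with a vertex for every $I_k$ meeting $[0,m]$ and an edge for every point of $W\cap[0,m]$. It is a path, hence contractible.

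So the comparison of push-outs is an equivalence on the bounded and on the relative terms. Therefore $\Pi^1\simeq\Pi\simeq0$. ∎

## 3 Classification of coarse homology theories

In this section we extend solid functors to coarse homology theories. We deduce a presentation of $\mathbf{Sp}\mathcal X\langle\mathcal A_{\rm disc}\rangle$ whose relations involve only finite colimits.

### 3.1 Morphisms up to closeness

Let $\mathbf{hBC}$ be the category of bornological coarse spaces and closeness classes of morphisms. Close maps into a discrete space are equal. Hence the functor $j\colon\mathbf{Born}\to\mathbf{hBC}$ is fully faithful. We write $h_X:=\mathrm{Hom}_{\mathbf{hBC}}(-,X)$, and $\mathrm{yo}$ denotes the Yoneda embedding.

Let $U$ be a symmetric entourage of $X$ containing the diagonal. The sets
$$\{(x_0,\dots,x_n)\in X^{n+1}:(x_i,x_{i'})\in U\text{ for all }i,i'\}$$
form a simplicial set. We pull back the bornology and the coarse structure of $X$ along $x_0$. All coordinates are close to $x_0$, so we obtain a simplicial object $\bar N_UX$ in $\mathbf{BC}$ whose structure maps are equivalences. Replacing the coarse structures by the discrete ones gives a simplicial object $N_UX$ in $\mathbf{Born}$.

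For $Z$ in $\mathbf{BC}$, the simplicial set $\operatorname{colim}_U\mathrm{Hom}(Z,\bar N_UX)$ is the nerve of the equivalence relation of closeness on $\mathrm{Hom}(Z,X)$. We therefore have equivalences of presheaves of spaces
$$h_X\simeq\operatorname{colim}_U|\mathrm{yo}(\bar N_UX)|\ \text{ on }\mathbf{BC},\qquad h_X\simeq\operatorname{colim}_U|\mathrm{yo}(N_UX)|\ \text{ on }\mathbf{Born}.\tag{3.1}$$

**Lemma 3.1.** *The functor $\mathbf{BC}\to\mathbf{hBC}$ is the ∞-categorical localization at the equivalences.*

*Proof.* The presheaf $h_X$ on $\mathbf{BC}$ is local for the equivalences. By (3.1), the map $\mathrm{yo}(X)\to h_X$ is a colimit of the maps induced by the diagonals $X\to(\bar N_UX)_n$, which are equivalences in $\mathbf{BC}$. Hence $h_X$ is the localization of $\mathrm{yo}(X)$. The mapping spaces of a localized category are the values of the localized representable presheaves. So they are the sets $h_X(Z)$. ∎

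### 3.2 Extension of solid functors

Let $F\colon\mathbf{Born}\to\mathbf C$ be a functor. We extend it to presheaves by colimits.

**Definition 3.2.** We let $F^\sharp\colon\mathbf{BC}\to\mathbf{hBC}\to\mathbf C$ be given by the left Kan extension $j_!F$. Thus
$$F^\sharp(X)\simeq F(h_X)\simeq\operatorname{colim}_U|F(N_UX)|.\tag{3.2}$$

**Proposition 3.3.** *If $F$ is solid, then $F^\sharp$ is a coarse homology theory.*

*Proof.* All presheaves in this proof are on $\mathbf{Born}$. The functor $F^\sharp$ inverts equivalences by construction. It is $u$-continuous since $h_X=\operatorname{colim}_Uh_{X_U}$.

*Excision.* Every finite partition of a discrete space is a coproduct decomposition, so $\mathbf{Born}$ is an extensive category. The finite partitions define a Grothendieck topology. Its sheaves are the presheaves which send finite coproducts to products [BH, Lem. 2.4]. Hence $F$ inverts all maps of presheaves which become equivalences after sheafification.

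Let $(Z,\mathcal Y)$ be a complementary pair on $X$. Then $h_Z$ and $h_{\mathcal Y}:=\operatorname{colim}_ih_{Y_i}$ are subpresheaves of $h_X$. A map into $Z$ which is close to a map into $Y_i$ takes values in some $Z\cap Y_{i'}$. So the intersection of the two subpresheaves is $h_{Z\cap\mathcal Y}$, and their union is their push-out over $h_{Z\cap\mathcal Y}$.

For a morphism $g\colon D\to X$, the restriction to $g^{-1}(Z)$ belongs to $h_Z$, and the restriction to the complement belongs to $h_{\mathcal Y}$. Thus the monomorphism $h_Z\cup h_{\mathcal Y}\to h_X$ becomes an equivalence after sheafification. Applying $F$ gives excision.

*Flasque spaces.* We have $N_{\mathrm{diag}\times U}(\mathbb N\otimes X)=\mathbb N\otimes N_UX$. By (3.2), the map $1-F^\sharp(s)$ is therefore invertible on $F^\sharp(\mathbb N\otimes X)$ for every $X$.

Let $f$ implement flasqueness of $X$. Then $a(k,x):=f^k(x)$ is a morphism $\mathbb N\otimes X\to X$, and $a\circ s$ is close to $a$. So $F^\sharp(a)\circ(1-F^\sharp(s))\simeq0$, and hence $F^\sharp(a)\simeq0$. Since $a\circ e=\mathrm{id}_X$, we get $F^\sharp(X)\simeq0$. ∎

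**Theorem 3.4.** *The functor $F\mapsto F^\sharp$ from solid functors to coarse homology theories is fully faithful and left adjoint to restriction.*

*Proof.* By Lemma 3.1 the coarse homology theories form a full subcategory of $\mathrm{Fun}(\mathbf{hBC},\mathbf C)$. By Propositions 2.3 and 3.3 the adjunction $j_!\dashv j^*$ restricts to the subcategories in question. The functor $j_!$ is fully faithful because $j$ is. ∎

We denote the counit by $\mu_E\colon(E_{|\mathbf{Born}})^\sharp\to E$.

### 3.3 The universal solid functor

**Definition 3.5.** Let $\mathbf{Sh}$ be the full subcategory of $\mathrm{Fun}(\mathbf{Born}^{\rm op},\mathbf{Sp})$ of functors which send finite coproducts to products. Let $\mathbf{Sp}\mathcal D$ be the full subcategory of those $M$ in $\mathbf{Sh}$ for which $1-s^*$ is invertible on $M(\mathbb N\otimes D)$ for all $D$.

Both subcategories are localizations at a set of morphisms, and both are closed under pointwise limits and colimits. Let $[D]$ in $\mathbf{Sh}$ be the sheafification of $\Sigma^\infty_+\mathrm{yo}(D)$. Let $L\colon\mathbf{Sh}\to\mathbf{Sp}\mathcal D$ be the localization, and put $y(D):=L[D]$.

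We have $\mathrm{map}(y(D),M)\simeq M(D)$, so the objects $y(D)$ are compact generators of $\mathbf{Sp}\mathcal D$. By construction, precomposition with $y$ identifies colimit-preserving functors $\mathbf{Sp}\mathcal D\to\mathbf C$ with solid functors.

By Propositions 2.3 and 3.3 there are colimit-preserving functors
$$\iota\colon\mathbf{Sp}\mathcal D\to\mathbf{Sp}\mathcal X,\quad \iota\circ y\simeq\mathrm{Yo}^s_{|\mathbf{Born}},\qquad\qquad \rho\colon\mathbf{Sp}\mathcal X\to\mathbf{Sp}\mathcal D,\quad\rho\circ\mathrm{Yo}^s\simeq y^\sharp.$$

**Theorem 3.6.** *The functor $\iota$ is an equivalence onto $\mathbf{Sp}\mathcal X\langle\mathcal A_{\rm disc}\rangle$, and $\rho$ is right adjoint to $\iota$.*

*Proof.* We have $\rho\iota y\simeq y$, and hence $\rho\iota\simeq\mathrm{id}$.

Colimit-preserving functors commute with left Kan extensions. So $\iota\rho\,\mathrm{Yo}^s\simeq(\mathrm{Yo}^s_{|\mathbf{Born}})^\sharp$, and by (P1) the counit $\mu_{\mathrm{Yo}^s}$ extends to a transformation $\mu\colon\iota\rho\to\mathrm{id}$. For the same reason, $E(\mu)$ extends $\mu_E$ for every coarse homology theory $E$.

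Taking $E=y^\sharp$ and using Theorem 3.4 we see that $\rho(\mu)$ is an equivalence. Furthermore, $\mu$ is an equivalence on motives of discrete spaces. It is then an equivalence on $\mathbf{Sp}\mathcal X\langle\mathcal A_{\rm disc}\rangle$, which contains the image of $\iota$. By the dual of [Lu, Prop. 5.2.7.4], the functor $\iota\rho$ is right adjoint to the inclusion of this subcategory. Finally, $\iota$ and $\rho$ are mutually inverse equivalences between it and $\mathbf{Sp}\mathcal D$. ∎

Let $X$ be in $\mathbf{BC}$ and $D$ be in $\mathbf{Born}$.

**Corollary 3.7.**
1. *$X$ is cellular if and only if $\mu_E$ is an equivalence on $X$ for every coarse homology theory $E$.*
2. *$\mathrm{Yo}^s(D)$ is compact in $\mathbf{Sp}\mathcal X$, and*
$$\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(X))\simeq\operatorname{colim}_U|y(N_UX)(D)|.$$

*Proof.* Both conditions in the first assertion say that $\mu$ is an equivalence on $\mathrm{Yo}^s(X)$. For the second, note that $\mathrm{map}(\mathrm{Yo}^s(D),M)\simeq\rho(M)(D)$ preserves colimits in $M$, and use (3.2). ∎

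## 4 Mapping spectra

In this section we calculate $\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(Y))\simeq (L[Y])(D)$ for discrete spaces $D$ and $Y$.

### 4.1 Correspondences and statement of the theorem

A *matrix* is a function $a\colon D\times Y\to\mathbb Z$. It is *proper* if for every bounded subset $B$ of $Y$ the set
$$\{d\in D: a(d,v)\ne0\text{ for some }v\in B\}$$
is bounded. We set $\|a\|:=\sup_{d\in D}\sum_{v\in Y}|a(d,v)|$. The graph of a proper map from a subset of $D$ to $Y$ is a proper matrix of norm at most one.

**Definition 4.1.** Let $\mathrm{Cor}_b(D,Y)$ be the group of proper matrices of finite norm. Let $\mathrm{Cor}(D,Y)$ be the group of matrices of the form
$$a(d,v)=\sum_{k\in\mathbb N}b(k,d,v),\qquad b\in\mathrm{Cor}_b(\mathbb N\otimes D,Y).$$

These sums are finite by properness. The elements of $\mathrm{Cor}(D,Y)$ are proper, and $\mathrm{Cor}_b(D,Y)$ is the subgroup of elements of finite norm. Both groups are sheaves in $D$ by pull-back. They are covariant in $Y$ by summation over fibres.

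**Theorem 4.2.** *The spectrum $\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(Y))$ is connective. Its integral homology is concentrated in degree zero, where it is naturally isomorphic to $\mathrm{Cor}(D,Y)$. The class of a morphism corresponds to its graph. Consequently*
$$\pi_*\,\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(Y))\cong\pi_*(\mathbb S)\otimes\mathrm{Cor}(D,Y).$$

The proof will be given in Section 4.4. We begin with some elementary properties of these groups.

**Lemma 4.3.**
1. *$\mathrm{Cor}_b(-,Y)$ is the sheafification of $\mathbb Z[\mathrm{Hom}(-,Y)]$.*
2. *A matrix $a$ lies in $\mathrm{Cor}(D,Y)$ if and only if there is a proper map $f$ from a subset of $\mathbb N\otimes D$ to $Y$ such that $|a(d,v)|\le\#\{k:f(k,d)=v\}$ for all $d,v$.*
3. *The map $1-s^*$ is bijective on $\mathrm{Cor}(\mathbb N\otimes D,Y)$. Its inverse sends $b$ to the matrix of tails $\sum_{l\ge k}b(l,d,v)$.*
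4. *For countable sets $I,J$ we have $\mathrm{Cor}(I,J)=\prod_J\bigoplus_I\mathbb Z$.*

*Proof.* 1. A proper matrix of finite norm is a finite signed sum of graphs of partially defined maps which lie in its support. These maps are proper, and extension by zero turns them into sections of the sheafification. This gives surjectivity. Now suppose that a formal sum $\sum n_if_i$ has zero matrix. Partition $D$ according to which of the values $f_i(d)$ coincide. The formal sum vanishes on every non-empty part. This gives injectivity.

2. Let $a=\sum_kb(k,-,-)$. Write $|b|$ as a sum of graphs of proper partial maps $f_0,\dots,f_{n-1}$, and set $f(nk+i,d):=f_i(k,d)$. Conversely, given $f$, choose for every $(d,v)$ exactly $|a(d,v)|$ numbers $k$ with $f(k,d)=v$. Let $b(k,d,v)$ be the sign of $a(d,v)$ for these $k$, and zero otherwise.

3. For fixed $(d,v)$ the entries vanish for large $k$, so $1-s^*$ is injective. The matrix of tails is obtained by pulling $b$ back along the proper addition map $\mathbb N\otimes\mathbb N\to\mathbb N$ and summing over the first variable. It lies in $\mathrm{Cor}(\mathbb N\otimes D,Y)$ because $\mathbb N\otimes\mathbb N\cong\mathbb N$.

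4. The right-hand side is the group of all proper matrices. Given such a matrix $a$, choose pairwise disjoint subsets $K_{i,v}$ of $\mathbb N$ of cardinality $|a(i,v)|$. Put $f(k,i):=v$ for $k$ in $K_{i,v}$. This map has finite fibres, so Assertion 2 applies. ∎

### 4.2 A formula for the localization

For $M$ in $\mathbf{Sh}$ we define
$$(TM)(D):=\mathrm{Cofib}\Big(M(\mathbb N\otimes D)\xrightarrow{(e^*,\,1-s^*)}M(D)\oplus M(\mathbb N\otimes D)\Big).\tag{4.1}$$
Let $\eta_M\colon M\to TM$ be induced by the first summand. The next lemma is an instance of a standard construction, compare [MNN, Sec. 3].

**Lemma 4.4.** *We have $LM\simeq\operatorname{colim}_nT^nM$, with transition maps $\eta_{T^nM}$.*

*Proof.* The product $\otimes$ distributes over finite coproducts. So Day convolution makes $\mathbf{Sh}$ a closed symmetric monoidal category. Its unit is $[*]$, and $\underline{\mathrm{Hom}}([D],M)\simeq M(D\otimes-)$.

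Let $R$ be the cofibre of $1-s$ on $[\mathbb N]$. Then $M$ lies in $\mathbf{Sp}\mathcal D$ if and only if $\underline{\mathrm{Hom}}(R,M)\simeq0$.

Addition makes $[\mathbb N]$ a commutative algebra. The points $*\to\mathbb N$ define an algebra map to it from the monoid algebra $[*][t]=\bigoplus_{k}[*]$. The push-out of this map along the augmentation $t\mapsto1$ has underlying object $R$. Hence $R$ is a commutative algebra, with unit induced by $e$.

Let $R'$ be the fibre of the unit $[*]\to R$. Then $TM\simeq\underline{\mathrm{Hom}}(R',M)$, and we have a fibre sequence
$$\underline{\mathrm{Hom}}(R,M)\to M\xrightarrow{\eta_M}TM.$$
The first term is an $R$-module, hence a retract of an object $R\otimes M'$. It is therefore annihilated by $L$. So $L$ inverts $M\to\operatorname{colim}_nT^nM$.

The map $R\otimes R'\to R$ is null, since $R\to R\otimes R$ has a retraction. So $\underline{\mathrm{Hom}}(R,-)$ sends all transition maps to null maps. This functor preserves colimits. Hence $\operatorname{colim}_nT^nM$ lies in $\mathbf{Sp}\mathcal D$. ∎

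### 4.3 The interpolation lemma

Let $S,S'$ be countable sets and $p$ be in $\mathrm{Cor}_b(S',S)$. For $c$ in $\mathrm{Cor}(S\otimes D,Y)$ we set
$$(\partial c)(\sigma',d,v):=\sum_{\sigma\in S}p(\sigma',\sigma)\,c(\sigma,d,v).$$
This is a finite signed sum of pull-backs along proper partial maps. So it lies in $\mathrm{Cor}(S'\otimes D,Y)$.

The following lemma deforms $c$ to zero in steps of bounded size, while $\partial c$ stays bounded. For each $d$ we treat one point $v$ at a time, and we round a linear interpolation.

**Lemma 4.5.** *If $\|\partial c\|<\infty$, then there is $\tilde c$ in $\mathrm{Cor}(\mathbb N\otimes S\otimes D,Y)$ with*
$$e^*\tilde c=c,\qquad\|(1-s^*)\tilde c\|\le1,\qquad\|\partial\tilde c\|\le\|\partial c\|+\|p\|.$$

*Proof.* Choose $f$ for $c$ as in Lemma 4.3.2. Using an injection $\mathbb N\times S\to\mathbb N$, we regard $f$ as a proper map from a subset of $\mathbb N\otimes D$ to $Y$.

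For a pair $(d,v)$ with $c(-,d,v)\neq0$, let $r(d,v)$ be the largest $k$ with $f(k,d)=v$. This function has the following properties:

- (a) For fixed $d$, the function $v\mapsto r(d,v)$ is injective.
- (b) $|c(\sigma,d,v)|\le r(d,v)+1$ for all $\sigma$.
- (c) For every bounded subset $B$ of $Y$, the function $r$ is bounded on the pairs $(d,v)$ with $v\in B$.

Write $r=r(d,v)$. Let $\lambda_k(d,v)$ be $1$ for $k\le r^2$, be $0$ for $k\ge(r+1)^2$, and be affine in $k$ in between. For pairs with $c(-,d,v)=0$ put $\lambda_k(d,v):=0$. We define
$$\tilde c(k,\sigma,d,v):=\lfloor\lambda_k(d,v)\,c(\sigma,d,v)\rfloor .$$
Then $e^*\tilde c=c$.

Put $b:=(1-s^*)\tilde c$. Consecutive values of $\lambda_k$ differ by at most $1/(2r+1)$. By (b), the entries of $b$ lie in $\{-1,0,1\}$. A non-zero entry requires $r^2\le k<(r+1)^2$. By (a), for given $(k,d)$ this holds for at most one $v$. Hence $\|b\|\le1$.

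The matrix $b$ is proper by (c) and the properness of $c$. Since $\tilde c$ is the matrix of tails of $b$, it lies in $\mathrm{Cor}(\mathbb N\otimes S\otimes D,Y)$ by Lemma 4.3.3.

Finally, $\lambda_k(d,v)$ does not depend on $\sigma$. Therefore
$$\big|(\partial\tilde c)(k,\sigma',d,v)-\lambda_k(d,v)\,(\partial c)(\sigma',d,v)\big|\le\|p\| .$$
The left-hand side vanishes unless $0<\lambda_k(d,v)<1$. For given $(k,d)$ this again happens for at most one $v$. Summing over $v$ gives the last estimate. ∎

### 4.4 Proof of Theorem 4.2

Consider the sheaf of abelian groups $Q:=\mathrm{Cor}(-,Y)/\mathrm{Cor}_b(-,Y)$. We regard sheaves of abelian groups as objects of $\mathbf{Sh}$, and we claim that $LQ\simeq0$.

By (4.1), the spectrum $(T^nQ)(D)$ is represented by a chain complex $K^n(D)$. Here $K^0:=Q$, and $K^{n+1}(D)$ is the mapping cone of
$$(e^*,1-s^*)\colon K^n(\mathbb N\otimes D)\to K^n(D)\oplus K^n(\mathbb N\otimes D).$$
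By induction, every term of $K^n(D)$ has the form $Q(S\otimes D)$ for a countable set $S$. Every differential is induced by an operator $\partial$ as in Section 4.3. The sets $S$ and the matrices $p$ do not depend on $D$.

A cycle $z$ in $K^n(D)$ is thus represented by a matrix $c$ with $\|\partial c\|<\infty$. The matrix $\tilde c$ of Lemma 4.5 represents a cycle $\tilde z$ in $K^n(\mathbb N\otimes D)$ with $e^*\tilde z=z$ and $(1-s^*)\tilde z=0$. So $z$ becomes a boundary in $K^{n+1}(D)$. The claim follows from Lemma 4.4.

By Lemma 4.3.3 the sheaf $\mathrm{Cor}(-,Y)$ lies in $\mathbf{Sp}\mathcal D$. The claim therefore gives
$$L\,\mathrm{Cor}_b(-,Y)\simeq\mathrm{Cor}(-,Y).$$

Sheafification is t-exact, and the homotopy presheaves of an object of $\mathbf{Sh}$ are already sheaves. Hence $[Y]$ has connective values, and $H\mathbb Z\otimes[Y]\simeq\mathrm{Cor}_b(-,Y)$ by Lemma 4.3.1. By (4.1) and Lemma 4.4, the functor $L$ preserves connectivity of values and commutes with $H\mathbb Z\otimes-$. So $(L[Y])(D)$ is connective, and its homology is $\mathrm{Cor}(D,Y)$ in degree zero.

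This spectrum is thus a Moore spectrum of a torsion-free group. The formula for its homotopy groups follows. ∎

## 5 Comparison with solid spectra

In this section we identify the localizing subcategory $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$ generated by $\mathrm{Yo}^s(\mathbb N)$. We write $\mathbf 1:=\mathrm{Yo}^s(*)$ and $M^\vee:=\mathrm{map}(M,\mathbf 1)$.

### 5.1 The equivalence

**Definition 5.1.** Let $\mathbf{Sp}^{\rm cf}$ be the thick subcategory of spectra generated by $\bigoplus_{\mathbb N}\mathbb S$. We set
$$\mathbf{Solid}:=\mathrm{Ind}\big((\mathbf{Sp}^{\rm cf})^{\rm op}\big)\simeq\mathrm{Pro}(\mathbf{Sp}^{\rm cf})^{\rm op}.$$

This is the category of light solid spectra. Indeed, the latter has the compact generator $\prod_{\mathbb N}\mathbb S$, and duality gives $\mathrm{map}(\prod_I\mathbb S,\prod_J\mathbb S)\simeq\mathrm{map}(\bigoplus_J\mathbb S,\bigoplus_I\mathbb S)$ for countable sets $I,J$. We refer to [Cl, Sec. 13] and [Ao, Sec. 2.4]. Only Definition 5.1 is used below.

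**Theorem 5.2.** *The functor $M\mapsto M^\vee$ on compact objects extends to an equivalence $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle\simeq\mathbf{Solid}$.*

*Proof.* Let $I,J$ be countable sets. Every point $i$ of $I$ splits off and gives a projection $p_i\colon\mathrm{Yo}^s(I)\to\mathbf 1$. By Theorem 4.2 and Lemma 4.3.4 these projections induce an equivalence
$$\bigoplus_I\mathbb S\simeq\mathrm{Yo}^s(I)^\vee.\tag{5.1}$$
The functor $(-)^\vee$ induces a map
$$\mathrm{map}(\mathrm{Yo}^s(I),\mathrm{Yo}^s(J))\to\mathrm{map}(\mathrm{Yo}^s(J)^\vee,\mathrm{Yo}^s(I)^\vee)\simeq\prod_J\bigoplus_I\mathbb S .$$
Its components are the compositions with the projections to the points of $J$. By Theorem 4.2, on $\pi_n$ it is the canonical homomorphism
$$\pi_n(\mathbb S)\otimes\prod_J\bigoplus_I\mathbb Z\to\prod_J\bigoplus_I\pi_n(\mathbb S).$$
This is an isomorphism since $\pi_n(\mathbb S)$ is finitely generated.

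So $(-)^\vee$ is an equivalence from the thick subcategory generated by $\mathrm{Yo}^s(\mathbb N)$ to $(\mathbf{Sp}^{\rm cf})^{\rm op}$. Since $\mathrm{Yo}^s(\mathbb N)$ is compact, the Ind-completion of this thick subcategory is $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. ∎

Let $X$ be a proper metric space.

**Corollary 5.3.** *The object $\iota\rho\,\mathrm{Yo}^s(X)$ lies in $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. If $X$ is cellular, then so does $\mathrm{Yo}^s(X)$.*

*Proof.* We can replace $X$ by a maximal $1$-separated subset. Then every $(N_UX)_n$ is a countable set whose bounded subsets are finite. Now use (3.2). ∎

### 5.2 Spaces of bounded geometry

Let $X$ be a metric space of bounded geometry. Here this means that for every $r$ the cardinalities of the $r$-balls have a finite upper bound. The Rips complex $P_rX$ has as simplices the non-empty subsets of diameter at most $r$. Its compactly supported cohomotopy spectrum is
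$$\Gamma_c(P_rX):=\operatorname{colim}_{B\subseteq X\text{ finite}}\mathrm{Fib}\big(\mathbb S^{P_rX}\to\mathbb S^{P_r(X\setminus B)}\big).$$

**Proposition 5.4.** *The equivalence of Theorem 5.2 sends $\iota\rho\,\mathrm{Yo}^s(X)$ to the pro-spectrum $(\Gamma_c(P_rX))_{r\in\mathbb N}$.*

*Proof.* Choose a total order on $X$. Let $N_r^{\le}X$ be the simplicial set of non-decreasing tuples of diameter at most $r$. Its realization is $P_rX$.

For $D$ in $\mathbf{Born}$, order every closeness class of morphisms $D\to X$ pointwise. The simplicial set $\operatorname{colim}_r\mathrm{Hom}(D,N^{\le}_rX)$ is the disjoint union of the nerves of these posets. Each class is closed under pointwise maxima, so its nerve is contractible. As in (3.1) we conclude that
$$\iota\rho\,\mathrm{Yo}^s(X)\simeq\operatorname{colim}_rM_r(X),\qquad M_r(X):=|\mathrm{Yo}^s(N_r^\le X)|.$$

The skeletal filtration of $M_r(X)$ has the quotients $\Sigma^n\mathrm{Yo}^s(J_n)$, where $J_n$ is the set of $n$-simplices of $P_rX$. This filtration is finite, so $M_r(X)$ is compact.

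For finite $B$, only finitely many simplices meet $B$. Hence the natural maps $\bigoplus_I\mathbf 1\to\mathrm{Yo}^s(I)$ identify the cofibre of $M_r(X\setminus B)\to M_r(X)$ with $\mathbf 1\otimes P_rX/P_r(X\setminus B)$. Dualizing and taking the colimit over $B$, we get a map $\Gamma_c(P_rX)\to M_r(X)^\vee$ which is natural in $r$. By (5.1) it is an equivalence on each of the finitely many quotients of the skeletal filtration. ∎

Let $X$ and $Y$ be metric spaces of bounded geometry. Theorem 3.6 and Proposition 5.4 imply the following.

**Corollary 5.5.** *If $X$ is cellular, then*
$$\mathrm{map}(\mathrm{Yo}^s(X),\mathrm{Yo}^s(Y))\simeq\lim_r\,\operatorname{colim}_t\,\mathrm{map}\big(\Gamma_c(P_tY),\Gamma_c(P_rX)\big).$$

For $X=*$ the right-hand side is the coarse stable homotopy of $Y$ from [BE, Sec. 6.4].

**Example 5.6.** Let $X$ be the free group of rank two. The inclusions of its Cayley tree into its Rips complexes are proper homotopy equivalences. The compactly supported cohomology of the tree is free of countably infinite rank and lies in degree one. So $\Gamma_c(P_rX)\simeq\Sigma^{-1}\bigoplus_{\mathbb N}\mathbb S$ for $r\geq 1$, and $\mathrm{Yo}^s(X)\simeq\Sigma\,\mathrm{Yo}^s(\mathbb N)$ by Theorem 2.1. Thus this one group generates $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. Together with Theorem 2.1 and Corollary 5.3 this completes the proof of Theorem 1.3.

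## 6 Applications and examples

In this section we prove Theorems 1.4 and 1.5, and we discuss their assumptions.

### 6.1 Additive theories

Let $\mathbf C$ be complete and cocomplete. A coarse homology theory $E$ is *countably additive* if the projections induce an equivalence $E(\mathbb N)\simeq\prod_{\mathbb N}E(*)$.

For $A$ in $\mathbf C$, let $\Phi_A\colon\mathbf{Sp}\mathcal X\langle\mathbb N\rangle\to\mathbf C$ be the colimit-preserving functor which sends a compact object $M$ to the cotensor $A^{M^\vee}$. Since $\mathrm{Yo}^s(\mathbb N)$ is compact in $\mathbf{Sp}\mathcal X$, the right adjoint $\kappa$ of the inclusion of $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$ preserves colimits. Therefore
$$H_A:=\Phi_A\circ\kappa\circ\mathrm{Yo}^s$$
is a coarse homology theory. It is countably additive by (5.1), and $H_A(*)\simeq A$. If $X$ has bounded geometry, then Proposition 5.4 gives
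$$H_A(X)\simeq\operatorname{colim}_r\,\lim_B\,A\otimes P_rX/P_r(X\setminus B).$$

Let $E\colon\mathbf{BC}\to\mathbf C$ be a countably additive coarse homology theory.

**Theorem 6.1.** *Evaluation at the point is an equivalence $\mathrm{Map}(H_A,E)\to\mathrm{Map}(A,E(*))$. The transformation $H_{E(*)}\to E$ corresponding to the identity is an equivalence on all cellular proper metric spaces.*

*Proof.* By adjunction, transformations $H_A\to E$ correspond to transformations from $\Phi_A$ to the restriction of $E$ to $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. These in turn correspond to transformations between exact functors on the compact objects.

On such exact functors, evaluation at $\mathbf 1$ has the right adjoint $A'\mapsto (A')^{(-)^\vee}$ by the Yoneda lemma. By (5.1) and countable additivity, the unit $E\to E(*)^{(-)^\vee}$ is an equivalence on $\mathrm{Yo}^s(\mathbb N)$. It is then an equivalence on all compact objects. This proves the first assertion.

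It also shows that $H_{E(*)}\to E$ is an equivalence on $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. The second assertion follows from Corollary 5.3. ∎

### 6.2 The Whitehead theorem

Coarse ordinary homology $H\mathcal X_*$ is the homology of the complex of controlled, locally finite integral chains [BE, Sec. 6.3].

Let $f\colon X\to Y$ be a morphism between proper metric spaces.

**Theorem 6.2.** *If $X$ and $Y$ are cellular and $H\mathcal X_*(f)$ is an isomorphism, then $\mathrm{Yo}^s(f)$ is an equivalence.*

The assumption concerns maps out of $\mathbf 1$, while the generator is $\mathrm{Yo}^s(\mathbb N)$. We bridge this gap by a Baire category argument.

Let $K^0\to K^1\to\cdots$ be chain complexes of Polish abelian groups, with continuous differentials and chain maps. Let $\mathrm{Null}(K^r)$ be the complex of null sequences in $K^r$.

**Lemma 6.3.** *If $\operatorname{colim}_rK^r$ is acyclic, then so is $\operatorname{colim}_r\mathrm{Null}(K^r)$.*

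*Proof.* Let $Z$ be the Polish group of $n$-cycles of $K^r$, and let $(z_k)$ be a null sequence in $Z$. For $t\ge r$, let $G_t$ be the closed subgroup of $Z\times K^t_{n+1}$ of pairs $(z,w)$ such that the boundary of $w$ is the image of $z$.

The images of the projections $G_t\to Z$ cover $Z$, so one of them is non-meagre. A continuous homomorphism of Polish groups with non-meagre image is open, by Pettis' theorem [Ke, 9.9 and 21.6]. Hence all but finitely many $z_k$ lift to a null sequence in this $G_t$. The remaining ones lift after increasing $t$. ∎

*Proof of Theorem 6.2.* We replace $X$ and $Y$ by maximal $1$-separated subsets. By Corollary 3.7 and Theorem 4.2, the spectrum $\mathrm{map}(\mathrm{Yo}^s(D),\mathrm{Yo}^s(X))$ is connective, and its homology is naturally that of the complex
$$\operatorname{colim}_U\mathrm{Cor}(D,N_UX).\tag{6.1}$$
For a countable set $J$, Lemma 4.3.4 identifies $\mathrm{Cor}(*,J)$ with the Polish group $\mathbb Z^J$, and $\mathrm{Cor}(\mathbb N,J)$ with $\mathrm{Null}(\mathbb Z^J)$. In particular, for $D=*$ the complex (6.1) calculates $H\mathcal X_*(X)$.

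Choose cofinal increasing sequences of entourages $U_r$ of $X$ and $V_r$ of $Y$ with $(f\times f)(U_r)\subseteq V_r$. Let $K^r$ be the mapping cone of $\mathrm{Cor}(*,N_{U_r}X)\to\mathrm{Cor}(*,N_{V_r}Y)$. Its colimit is acyclic by assumption.

Let $M$ be the cofibre of $\mathrm{Yo}^s(f)$. By Lemma 6.3, the connective spectrum $\mathrm{map}(\mathrm{Yo}^s(\mathbb N),M)$ has trivial homology, so it vanishes. By Corollary 5.3 the object $M$ lies in $\mathbf{Sp}\mathcal X\langle\mathbb N\rangle$. Hence $M\simeq0$. ∎

Let $X$ be a cellular proper metric space.

**Corollary 6.4.** *If $H\mathcal X_*(X)$ is $\mathbb Z$ in degree $n$ and zero otherwise, then $E(X)\simeq\Sigma^nE(*)$ for every coarse homology theory $E$.*

*Proof.* Again let $X$ be $1$-separated. By the Hurewicz theorem, a generating cycle $z$ of $H\mathcal X_n(X)$ is represented by a morphism $g\colon\Sigma^n\mathbf 1\to\mathrm{Yo}^s(X)$. On the homology of $\mathrm{map}(\mathrm{Yo}^s(\mathbb N),-)$, the morphism $g$ sends the basis element $p_k$ to the sequence with $z$ in position $k$ and zero elsewhere. This homomorphism is an isomorphism by Lemma 6.3, applied to the cones of $z\colon\mathbb Z[n]\to\mathrm{Cor}(*,N_{U_r}X)$. As above, $g$ is an equivalence. ∎

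### 6.3 Examples

The following examples show that neither properness nor cellularity can be omitted in Theorem 6.1.

**Example 6.5.** Let $F_1(D)$ be the space of real functions on $D$ with finite support on every bounded set. Let $F_2(D)$ be the space of functions which are absolutely summable on every bounded set. We have $F_i(\mathbb N\otimes D)=\prod_{\mathbb N}F_i(D)$, and partial sums invert $1-s$. So both functors are solid. Both send a set $I$ to $\mathbb R^I$. Hence $F_1^\sharp\to F_2^\sharp$ is a transformation of additive coarse homology theories which is an equivalence on the point.

Let $X$ be the union of countably infinitely many rays, glued at their origins, with the path metric. It is a tree, so it has asymptotic dimension one. Let $\chi_i$ be the characteristic function of the $i$-th open ray. The fluxes
$$\phi_i(z):=\sum_{x_0,x_1}z(x_0,x_1)\,(\chi_i(x_1)-\chi_i(x_0))$$
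of a controlled $1$-cycle depend only on its homology class. For $F_1^\sharp$ almost all fluxes vanish. For $F_2^\sharp$ every absolutely summable family with sum zero occurs. So $F_1^\sharp(X)\to F_2^\sharp(X)$ is not an equivalence.

The space $X$ has the minimal compatible bornology. Thus the comparison statement [BE, Thm. 1.3] requires an additional local finiteness assumption.

**Example 6.6.** This is a variant of Yu's example of spheres of growing dimension [Yu]. Let $X$ be the free union of the spaces $\mathbb R^n$ for $n$ in $\mathbb N$. By [BE, Sec. 7.2] there is a coarse homology theory $E$ with $E(*)\simeq KU$ which sends free unions to products. Since $\mathrm{Yo}^s(\mathbb R^n)\simeq\Sigma^n\mathbf 1$, we have $\pi_0E(X)\cong\prod_n\pi_0(\Sigma^nKU)$.

A class in the image of $\mu_E$ comes from the $k$-skeleton of some $|\mathrm{Yo}^s(N_UX)|$. By the connectivity in Theorem 4.2, every morphism from this skeleton to $\Sigma^n\mathbf 1$ is null for $n>k$. So the class has only finitely many non-zero components. Hence $\mu_E$ is not surjective on $\pi_0$, and $X$ is not cellular.
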